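\documentclass{amsart}
\usepackage{amssymb,amsfonts,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ok}{\overline{k}}
\newcommand{\oG}{\overline{G}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
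\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Extendability of arbitrary group actions on minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a group action on a minimal surface of non-negative Kodaira dimension with good reduction extends to a smooth model. The group may be infinite and may act on the ground field in any way. Zhao's $\ell$-adic criterion for finite groups acting on K3 or Enriques surfaces remains valid in this generality, with one exception: the groups that act parabolically on divisor classes. For these we disprove the criterion and give the correct one. This answers a question of Matsumoto. We also prove that a group is extendable as soon as each of its elements is.
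\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The notation below is used in every section.
$$\begin{array}{ll}
K & \mbox{a field, complete for a discrete valuation}\\
\cO_K,\ \pi & \mbox{its valuation ring and a uniformizer}\\
k & \mbox{the residue field, of characteristic $p\geq 0$ and possibly imperfect}\\
\oK,\ \ok & \mbox{an algebraic closure of $K$ and its residue field}\\
G_K & \mbox{the absolute Galois group $\Aut(\oK/K)$}\\
\ell & \mbox{a prime different from $p$}\\
\Num(S) & \mbox{the Picard group of a surface $S$ modulo numerical equivalence}
\end{array}$$

\begin{defns}\leavevmode
\begin{itemize}
\item A \emph{minimal surface} is a smooth, projective, geometrically connected surface with nef canonical class. Equivalently, it has non-negative Kodaira dimension and, geometrically, no $(-1)$-curves.
\item A \emph{smooth model} of a surface $X$ over $K$ is a smooth proper algebraic space $\cX$ over $\cO_K$ together with an identification $\cX_K=X$. If one exists, $X$ has \emph{good reduction}.
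\end{itemize}
\end{defns}

Groups act on the right, by automorphisms of schemes which need not be $K$-linear.

\begin{defn}
An action of a group $G$ on $X$ is \emph{extendable} if it is the restriction of an action of $G$ on at least one smooth model of $X$.
\end{defn}

\subsection{Earlier work on the extendability problem}

Smooth models of a surface are not unique, because they can be flopped, and so automorphisms may fail to extend. For Galois actions on K3 surfaces this problem is central to the good reduction criteria of Liedtke and Matsumoto \cite{LM} and of Chiarellotto, Lazda, and Liedtke \cite{CLL}.

In \cite{Mat}, Matsumoto studies linear automorphisms of K3 surfaces, allowing finite extensions of $K$. He shows that finite symplectic groups of order prime to $p$ extend, and he constructs automorphisms of finite and of infinite order that do not. He observes that an extendable automorphism has the same characteristic polynomial on $H^2$ as its specialization, and asks about the converse \cite[Remark 2.4]{Mat}.

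The closest result to ours is due to Zhao \cite[Theorem 1.5]{Zhao}. Suppose that $X$ is a K3 or Enriques surface, $k$ is perfect, $G$ is finite, and $K/K^G$ is unramified. Zhao proves that the action is extendable exactly when the Galois invariants in $H^2_{\et}(-,\QQ_\ell(1))$ of $X$ and of its reduction are isomorphic representations of $G$. The proof uses a $G$-invariant polarization, which an infinite group usually lacks. We remove all four hypotheses.

\subsection{Main results}

Let $X$ be a minimal surface over $K$ with good reduction, and let $G$ be any group acting on $X$. All smooth models of $X$ have the same special fibre $X^\circ$, the \emph{canonical reduction}, and each $g\in G$ specializes to an automorphism $g_k$ of $X^\circ$ (Section \ref{sec:reduction}). Put
$$H(X)=H^2_{\et}(X_{\oK},\QQ_\ell(1)),\qquad H(X^\circ)=H^2_{\et}(X^\circ_{\ok},\QQ_\ell(1)).$$
Let $\oG$ be the group of pairs $(g,\tau)\in G\times\Aut(\oK)$ such that $\tau$ extends the automorphism of $K$ induced by $g$. It is an extension of $G$ by $G_K$, and it acts on both spaces by isometries of the intersection form. Hence $G$ acts on their $G_K$-invariants.

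Write $\lambda(g)$ and $\lambda(g_k)$ for the spectral radii of $g^*$ on $\Num(X)$ and of $g_k^*$ on $\Num(X^\circ)$.

\begin{defn}
The action is \emph{elliptic} if $G$ acts on $\Num(X)$ through a finite group, \emph{hyperbolic} if $\lambda(g)>1$ for some $g\in G$, and \emph{parabolic} otherwise.
\end{defn}

A parabolic action fixes a unique primitive nef class $f\in\Num(X)$ with $f^2=0$ (Lemma \ref{lem:cusp}). The typical example is an infinite group of translations of an elliptic fibration with fibre class $f$. Reflections in the $(-2)$-curves of $X^\circ_{\ok}$ move the specialization of $f$ to a unique class $f^\circ$ that is non-negative on all these curves.

\begin{thm}\label{thm:main}
Let $X$ be a minimal surface over $K$ with good reduction, and let $G$ be any group acting on $X$.
\begin{enumerate}
\item If the action is not parabolic, then it is extendable if and only if there is a $G$-isomorphism
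$$H(X)^{G_K}\cong H(X^\circ)^{G_K}.$$
\item If the action is parabolic, then it is extendable if and only if there is such a $G$-isomorphism which is an isometry and sends $f$ to $f^\circ$.
\end{enumerate}
\end{thm}

Actions of finite groups are elliptic, so (1) contains \cite[Theorem 1.5]{Zhao}. One would like (1) to hold for all groups. This is false, even for K3 surfaces and even if one asks for isometries.

\begin{thm}\label{thm:sharp}
Assume $p\neq 2,3$. There are a K3 surface $X$ over $K$ with good reduction and a $K$-linear automorphism $g$ of $X$ with the following properties.
\begin{enumerate}
\item For every $\ell\neq p$ there is an isometry $H(X)\cong H(X^\circ)$ that is equivariant for $g$ and for $G_K$.
\item No power $g^n$ with $n\neq0$ is extendable over any finite extension of $K$.
\end{enumerate}
\end{thm}

The exception disappears if one uses an integral structure. A smooth model identifies $H(X)$ with $H(X^\circ)$. Let $\Lambda(X)\subset H(X)$ be the subgroup corresponding to $\Num(X^\circ_{\ok})$. By Theorem \ref{thm:models}, it does not depend on the model.

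There is also a numerical criterion. For a parabolic action, define the \emph{heights} $q(g),q(g_k)\in\QQ_{\geq0}$ by
$$(g^n)^*\cL\cdot\cL=\tfrac12q(g)(\cL\cdot f)^2n^2+O(n),\qquad
(g_k^n)^*h\cdot h=\tfrac12q(g_k)(h\cdot f^\circ)^2n^2+O(n),$$
where $\cL$ and $h$ are any ample classes on $X$ and $X^\circ$. We say that \emph{specialization preserves growth} if the action is elliptic, or parabolic with $q(g)=q(g_k)$ for all $g$, or hyperbolic with $\lambda(g)=\lambda(g_k)$ for all $g$.

\begin{thm}\label{thm:refined}
For every $X$ and $G$ as in Theorem \ref{thm:main}, the following are equivalent.
\begin{enumerate}
\item The action of $G$ is extendable.
\item Each $g\in G$ extends to an automorphism of some smooth model, which may depend on $g$.
\item The $\ZZ[\oG]$-modules $\Lambda(X)$ and $\Num(X^\circ_{\ok})$ are isomorphic.
\item Specialization preserves growth, and $\dim H(X)^{\oG}=\dim H(X^\circ)^{\oG}$.
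\end{enumerate}
\end{thm}

For a finite group, (4) is a single equality of integers. Thus in Zhao's criterion it is enough to compare the multiplicities of the trivial representation.

The proofs have two steps. In Section \ref{sec:models} we classify all smooth models by means of the full, usually infinite, Weyl group of $X^\circ_{\ok}$. In Section \ref{sec:cohomology} we decide when a group of isometries of a hyperbolic lattice preserves a Weyl chamber.

\subsection{Applications of the main results}

The corollaries below, and Theorem \ref{thm:sharp}, are proved in Section \ref{sec:applications}. Except in Corollary \ref{cor:good}, $X$ and $G$ are as in Theorem \ref{thm:main}.

\subsubsection{Linear actions}

\begin{cor}\label{cor:linear}
Suppose that the action is $K$-linear and not parabolic, and that $G_K$ acts trivially on $\Num(X^\circ_{\ok})$. Then the action is extendable if and only if, for every $g\in G$, the traces of $g$ on $H(X)$ and of $g_k$ on $H(X^\circ)$ are equal.
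\end{cor}

The hypothesis on $G_K$ holds after a finite unramified extension. So Matsumoto's question has a positive answer for automorphisms of positive entropy, that is, with $\lambda(g)>1$. By Theorem \ref{thm:sharp} it has a negative answer in general.

\begin{rem}
The hypothesis on $G_K$ cannot be dropped, even for a symplectic involution of a K3 surface (Example \ref{ex:involution}). Hence \cite[Theorem 1.7 and Corollary 1.9]{Zhao}, which are stated without it, need a hypothesis of this kind. This does not affect \cite[Theorem 1.5]{Zhao}.
\end{rem}

\subsubsection{Integral coefficients and subgroups of finite index}

\begin{cor}\label{cor:integral}\leavevmode
\begin{enumerate}
\item If $X$ is an Enriques surface, the action is extendable if and only if $\Num(X_{\oK})\cong\Num(X^\circ_{\ok})$ as $\ZZ[\oG]$-modules.
\item If $p=0$ and the action is $K$-linear, it is extendable if and only if $H^2_{\et}(X_{\oK},\ZZ_\ell(1))\cong H^2_{\et}(X^\circ_{\ok},\ZZ_\ell(1))$ as $\ZZ_\ell[\oG]$-modules for every prime $\ell$.
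\end{enumerate}
\end{cor}

\begin{cor}\label{cor:virtual}
Some subgroup of finite index in $G$ is extendable if and only if specialization preserves growth.
\end{cor}

\subsubsection{Good reduction of minimal surfaces}

The next statement carries the $\ell$-adic descent criterion of \cite[Theorem 1.6]{CLL} from K3 surfaces to all minimal surfaces, and reduces it to one number.

\begin{cor}\label{cor:good}
Let $X$ be a minimal surface over $K$ that acquires good reduction over a finite unramified Galois extension $L$. Let $X^\circ$ be the descent of $(X_L)^\circ$ to $k$ given by the specialized Galois action. Then $X$ has good reduction if and only if $\dim H(X)^{G_K}=\dim H(X^\circ)^{G_K}$.
\end{cor}

\section{Preliminaries}

This section collects what we need about canonical reductions, comparison isomorphisms, Weyl groups, and isometries of hyperbolic lattices. The material is essentially known. From now on $X$ is a minimal surface over $K$ with good reduction.

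\subsection{Canonical reduction and specialization}\label{sec:reduction}

The first lemma is a form of the theorem of Matsusaka and Mumford \cite{MM}.

\begin{lem}\label{lem:reduction}
Let $\cX$ and $\cX'$ be smooth models of $X$. Then $\cX_k$ is a minimal surface. The identity of $X$ extends to an isomorphism between open subspaces of $\cX$ and $\cX'$ that meet the special fibres, and it induces an isomorphism $\cX_k\cong\cX'_k$.
\end{lem}

\begin{proof}
The fibre $\cX_k$ is a projective surface \cite[V.4.10]{Knu}. It has non-negative Kodaira dimension by semicontinuity. The normal bundle of a $(-1)$-curve on $\cX_{\ok}$ has no cohomology. Such a curve would therefore lift, over a finite unramified extension, to a curve on which $\omega_X$ has degree $-1$. So $\cX_k$ is minimal.

Choose $0\neq s\in H^0(X,\omega_X^{\otimes m})$ with $m>0$. Let $a$ and $a'$ be its orders along $\cX_k$ and $\cX'_k$, as a relative pluricanonical form. By symmetry and scaling we may assume $a'\leq a=0$, so that $s$ is regular on $\cX$. By properness, $j:\cX'\dashrightarrow\cX$ is defined at the generic point $\eta'$ of $\cX'_k$. Since $s=j^*s$, we get $a'=0$, and $j^*\omega_{\cX/\cO_K}\to\omega_{\cX'/\cO_K}$ is onto at $\eta'$. So $j$ is \'etale at $\eta'$. Being birational, it is an open immersion on its \'etale locus. Finally, a birational map between minimal surfaces is an isomorphism.
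\end{proof}

We write $X^\circ$ for the common special fibre. A \emph{geometric model} of $X$ is a smooth model of $X_L$ for some finite unramified extension $L\subset\oK$ of $K$. We identify two geometric models if they become isomorphic, as models, over a larger such extension. Equivalently, they are smooth models over the valuation ring of the maximal unramified extension $K^{\mathrm{nr}}$.

Every field automorphism $\sigma$ of $K$ preserves $\cO_K$. Indeed, the elements of $1+\pi\cO_K$ have $\ell^n$-th roots for all $n$, so their images are units. Hence $\sigma(\pi)\sigma(a)^n\in\cO_K$ for all $a\in\cO_K$ and $n\geq0$, and so $\sigma(a)\in\cO_K$.

Let $g$ be an automorphism of $X$ and $\cX$ a smooth model. Precompose the inclusion $X\to\cX$ with $g$, and twist the structure morphism of $\cX$ so that the new inclusion is $\cO_K$-linear. This gives a smooth model $g\cX$ such that $g$ extends to a semi-linear isomorphism $g\cX\to\cX$. Its special fibre is the automorphism $g_k$ of $X^\circ$. By Lemma \ref{lem:reduction}, $g_k$ is independent of $\cX$ and compatible with composition. In the same way $\oG$ acts on the set of geometric models and on $X^\circ_{\ok}$. We use the notation $g\cX$ and $g_k$ for $g\in\oG$ as well.

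\subsection{Comparison isomorphisms}

By smooth and proper base change, a geometric model $\cX$ gives an isometry
$$\phi_\cX:H(X)\to H(X^\circ).$$
It sends the class of a divisor to the class of its specialization. In particular it preserves canonical classes and classes of non-zero effective divisors. By functoriality,
\begin{equation}\label{eq:functorial}
\phi_{g\cX}=g_k^*\circ\phi_\cX\circ(g^*)^{-1}\qquad(g\in\oG).
\end{equation}

\begin{lem}[cf. {\cite[Lemma 5.6]{LM}}]\label{lem:graph}
Let $\cX\neq\cX'$ be geometric models. Then
$$\phi_{\cX'}\phi_\cX^{-1}(x)=x+\sum_{i=1}^r(x\cdot C_i)C_i'$$
for some $r\geq1$ and integral curves $C_i,C_i'\subset X^\circ_{\ok}$. These lie outside the open subspaces on which $\cX$ and $\cX'$ agree. In particular $\phi_\cX\neq\phi_{\cX'}$.
\end{lem}

\begin{proof}
Let $\cY\subset\cX\times\cX'$ be the closure of the diagonal of the generic fibre. It is flat of relative dimension two. Cycle classes commute with specialization, so $\phi_{\cX'}\phi_\cX^{-1}$ is induced by the cycle $\cY_{\ok}$. By Lemma \ref{lem:reduction}, this cycle contains the diagonal once. Both projections of any other component avoid the common open subspace, so that component is a product of two curves. If there were no other component, the projections of $\cY$ to $\cX$ and $\cX'$ would be finite and birational, hence isomorphisms. For the last assertion take $x$ ample.
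\end{proof}

\subsection{Weyl groups}\label{sec:weyl}

Let $N$ be a lattice of signature $(1,n)$, and put $V=N\otimes\RR$. Fix $h\in N$ with $h^2>0$, and let $\cP=\{x\in V:x^2>0,\ x\cdot h>0\}$. Two non-zero vectors of the closure $\overline{\cP}$ have positive product unless they are isotropic and proportional.

A \emph{root basis} is a subset $\Delta\subset N$ such that $\delta^2=-2$, $\delta\cdot h>0$, and $\delta\cdot\delta'\geq0$ for all $\delta\in\Delta$ and all $\delta'\in\Delta\setminus\{\delta\}$. The $(-2)$-curves on a surface form a root basis. For $\alpha^2=-2$ put $s_\alpha(x)=x+(x\cdot\alpha)\alpha$. For $J\subset\Delta$ let $W_J=\langle s_\delta:\delta\in J\rangle$. Let $W=W_\Delta$, with length function $l$. The elements of $\Phi=W\Delta$ are the \emph{roots}, and $\Phi^+$ is the set of roots that are sums of elements of $\Delta$. A vector $x\in V$ is \emph{dominant} if $x\cdot\delta\geq0$ for all $\delta\in\Delta$.

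\begin{lem}\label{lem:weyl}
Let $w\in W$.
\begin{enumerate}
\item $\Phi=\Phi^+\sqcup-\Phi^+$. For $\delta\in\Delta$, we have $l(ws_\delta)<l(w)$ if and only if $w\delta\in-\Phi^+$.
\item If $x$ and $y$ are dominant, then $wx\cdot y\geq x\cdot y$.
\item If $x$ and $wx$ are dominant, then $w\in W_{\Delta\cap x^\perp}$, and so $wx=x$.
\item If $x\in\cP$ or $x\in N\cap\overline{\cP}$, then $Wx$ contains a dominant vector. If $W$ is finite, this holds for every $x\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we may assume that $\Delta$ is finite. The Weyl group of the generalized Cartan matrix $(-\delta\cdot\delta')$ acts on $N$ through its Coxeter presentation \cite[Proposition 3.13]{Kac}. The map $\ZZ^\Delta\to N$ is equivariant, and sends positive roots to vectors having positive product with $h$. So \cite[Lemma 3.11]{Kac}, which is (1) for $\ZZ^\Delta$, shows that the action on $N$ is faithful and gives (1).

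For (2) and (3), write $w=w's_\delta$ with $l(w')<l(w)$ and use induction. We have $wx=w'x+(x\cdot\delta)w'\delta$ with $w'\delta\in\Phi^+$, which gives (2). In (3) we have $0\leq x\cdot\delta=wx\cdot w\delta\leq0$, so $\delta\in x^\perp$ and $w'x=wx$.

In each case of (4), the function $w\mapsto wx\cdot h=x\cdot w^{-1}h$ attains a minimum. For $x\in\cP$ this is because only finitely many vectors of $N\cap\cP$ have bounded product with $x$. For $x\in N\cap\overline{\cP}$ the values are non-negative integers. At a minimum, $wx$ is dominant.
\end{proof}

\subsection{Isometries of hyperbolic lattices}\label{sec:isometries}

Let $O^+(N)$ be the group of isometries of $N$ preserving $\cP$, and let $\lambda(\gamma)$ be the spectral radius of $\gamma\in O^+(N)$. We recall the usual classification of such isometries.

If $\lambda=\lambda(\gamma)>1$, then $\gamma$ has isotropic eigenvectors $e_\pm(\gamma)\in\overline{\cP}$ with eigenvalues $\lambda^{\pm1}$. They are unique up to scaling, and their common orthogonal complement is negative definite. Decomposing $x\in V$ accordingly and applying the Cauchy--Schwarz inequality to the negative definite part gives
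\begin{equation}\label{eq:axis}
\gamma x\cdot x\geq\tfrac12(\lambda+\lambda^{-1})\,x^2,\quad\text{with equality if }x\in\RR e_++\RR e_-.
\end{equation}

If $\lambda(\gamma)=1$, then either $\gamma$ has finite order, or a power of $\gamma$ is a non-trivial Eichler transformation
$$U_{f,v}(x)=x+(x\cdot f)v-(x\cdot v)f-\tfrac12v^2(x\cdot f)f.$$
Here $0\neq f\in N\cap\overline{\cP}$ is isotropic, and $v\in f^\perp$ matters only modulo $\RR f$. We have $U_{f,v}^n=U_{f,nv}$ and
\begin{equation}\label{eq:eichler}
(U_{f,v}-1)^2x=-v^2(x\cdot f)f.
\end{equation}
The $U_{f,v}$ are exactly the isometries that fix $f$ and act trivially on the negative definite space $f^\perp/\RR f$. So those in $O^+(N)$ form a normal subgroup of finite index in the stabilizer of $f$. If $\gamma f=f$ and $\gamma^m=U_{f,v}$ with $m>0$, put $q_f(\gamma)=-v^2/m^2\in\QQ_{\geq0}$. Then, for every $x\in V$,
\begin{equation}\label{eq:height}
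\gamma^nx\cdot x=\tfrac12q_f(\gamma)(x\cdot f)^2n^2+O(n).
\end{equation}

We call subgroups of $O^+(N)$ elliptic, hyperbolic or parabolic as in the introduction. An invariant sublattice meeting $\cP$ has negative definite orthogonal complement. Hence types, spectral radii and heights can be computed on any such sublattice.

\begin{lem}\label{lem:cusp}
A parabolic group $\Gamma\subset O^+(N)$ fixes a unique primitive isotropic vector $f\in N\cap\overline{\cP}$. For every $x\in\cP$, the ray of $f$ is a limit of rays of vectors in $\Gamma x$.
\end{lem}

\begin{proof}
Torsion subgroups of $\GL(N)$ are finite, so $\Gamma$ contains some $u=U_{f,v}\neq1$, and we may take $f$ primitive. The rays of $u^nx$ tend to that of $f$ for every non-zero $x\in\overline{\cP}$. This gives uniqueness and the last assertion. For $\gamma\in\Gamma$, the trace of $u^n\gamma u^n\gamma^{-1}$ is $\frac14(v^2)^2(f\cdot\gamma f)^2n^4+O(n^3)$. It is bounded, because all spectral radii in $\Gamma$ are $1$. So $f\cdot\gamma f=0$, and $\gamma f=f$.
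\end{proof}

\section{Extendability and the Weyl group}\label{sec:models}

In this section $N=\Num(X^\circ_{\ok})$, $h$ is an ample class defined over $k$, and $\Delta$ is the set of all $(-2)$-curves of $X^\circ_{\ok}$. We have an orthogonal decomposition
$$H(X^\circ)=(N\otimes\QQ_\ell)\oplus T.$$
The group $W$ acts on $H(X^\circ)$ by reflections, and acts trivially on $T$. Likewise, let $\Delta_X\subset H(X)$ be the set of classes of $(-2)$-curves of $X_{\oK}$, and let $W_X$ be its Weyl group.

\subsection{Flops}

The construction below follows Koll\'ar \cite[Proposition 2.2]{Kol} and Liedtke and Matsumoto \cite[Proposition 4.2]{LM}. We give the details because we need it for any minimal surface and without a polarization.

We use two theorems of Artin on algebraic spaces of finite type over $\cO_K$ \cite[Theorems 3.1 and 3.2]{Art}. Suppose that the source, or the target, of a formal modification is the completion of such a space along a closed subset. Then the formal modification is the completion of a proper morphism from, respectively to, that space, which is an isomorphism away from the closed subset. The completion of a proper morphism to $\Spec A$, with $A$ complete, local and noetherian, is a formal modification if the morphism is an isomorphism over the punctured spectrum \cite[\S1]{Art}.

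\begin{prop}\label{prop:flop}
Let $\cX$ be a geometric model and let $C\in\Delta$ with $C\notin\phi_\cX(\Delta_X)$. Then there is a geometric model $\cX^+$ with $\phi_{\cX^+}=s_C\circ\phi_\cX$.
\end{prop}

\begin{proof}
The normal bundle of $C$ in $X^\circ_{\ok}$ has no sections, so $C$ is defined over a separable extension of $k$. After a finite unramified extension we may assume that $\cX$ is defined over $\cO_K$ and that $C\cong\mathbb{P}^1_k$.

\emph{Step 1: the formal contraction.} Let $\mathfrak{Y}$ be the completion of $\cX$ along $C$, let $\cI$ be the ideal of $C$, and put $A=H^0(\mathfrak{Y},\cO)$. The exact sequences
$$0\to\cI^{n-1}/\cI^n\xrightarrow{\ \pi\ }\cI^n/\cI^{n+1}\to\cO_C(2n)\to0$$
show that $H^1(\cI^n/\cI^{n+1})=0$ and that $\cI/\cI^2$ is globally generated. So $A$ is complete for a filtration with $\gr A=\bigoplus H^0(\cI^n/\cI^{n+1})$. Moreover $\pi$ is a non-zero-divisor of degree one in $\gr A$, and
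$$\gr A/(\pi)=\bigoplus H^0(\cO_C(2n))=k[x,y,z]/(xy-z^2).$$
This ring is free over $k[u,z]$ with basis $1,x$, where $u=x+y$. Lift $x,u,z$ to $A$. Then $A=B\oplus Bx$ with $B=\cO_K[\![u,z]\!]$. Thus $A$ is a complete noetherian local ring of dimension three, and its maximal ideal $\mathfrak{m}$ generates $\cI$. Write $x^2=ax+b$ with $a,b\in B$. Then $a\neq0$, since $x^2=ux-z^2$ in $\gr A/(\pi)$. So $\iota:x\mapsto a-x$ is a non-trivial involution of $A$ over $B$.

The bundle $\cO_C(1)$ lifts to $\mathfrak{Y}$, because $C$ is a curve. By Grothendieck's algebraization theorem, $\mathfrak{Y}$ is the completion of a projective scheme $r:Y\to\Spec A$ with closed fibre $C$. The scheme $Y$ is regular and connected of dimension three, and $H^0(Y,\cO)=A$. Hence $A$ is normal, $r$ is birational, and $r$ is an isomorphism outside the closed set $\Sigma\subset\Spec A$ over which its fibres are curves.

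\emph{Step 2: $\Sigma=\{\mathfrak{m}\}$.} The subscheme $\{\pi=0\}$ of $Y$ is regular and connected of dimension two, and it surjects onto the two-dimensional scheme $\Spec A/\pi$. So its only fibre of positive dimension is $C$. Thus $\Sigma$ meets $\Spec A/\pi$ only in $\mathfrak{m}$, and $\Sigma$ is finite over $\cO_K$.

Suppose that $\Sigma$ has another point, and let $Z\subset Y$ be the closure of an integral curve above it. Then $Z$ is proper and flat over $\cO_K$, with special fibre supported on $C$. Each $Z\otimes\cO_K/\pi^n$ is a closed subscheme of $\mathfrak{Y}$, and hence of $\cX$. By Grothendieck's existence theorem \cite[V.6.3]{Knu}, these come from a closed subspace of $\cX$ that is flat over $\cO_K$. A component $E$ of its geometric generic fibre is an integral curve specializing to $mC$ for some $m\geq1$. Then $E^2=-2m^2$ and $\omega_X\cdot E=0$. By adjunction, $m=1$ and $E$ is a $(-2)$-curve. This contradicts the hypothesis on $C$.

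\emph{Step 3: the flop.} By Step 2, the completion of $r$ is a formal modification. Artin's first theorem gives a contraction $\cX\to\cZ$ of $C$ to a point with complete local ring $A$. The space $\cZ$ is proper, being the image of $\cX$ under a proper surjection. Artin's second theorem, applied to the completion of $\iota\circ r$, gives a proper morphism $\cX^+\to\cZ$ which is an isomorphism away from that point. The completion of $\cX^+$ along its exceptional curve is $\cO_K$-isomorphic to $\mathfrak{Y}$. So $\cX^+$ is a smooth model of $X$.

Suppose $\cX^+=\cX$. Then $\iota$ lifts to an automorphism of $\mathfrak{Y}$, and hence of $Y$. This lift preserves the degrees of line bundles on $C$. But $\Pic(Y)=\Cl(A)$, since $C$ has codimension two. Also $\iota$ acts on $\Cl(A)$ by $-1$, since for every divisor $D$ the sum $D+\iota D$ comes from the factorial ring $B$. An ample bundle on $Y$ gives a contradiction.

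By Lemma \ref{lem:graph}, we now have $\phi_{\cX^+}\phi_\cX^{-1}(\xi)=\xi+n(\xi\cdot C)C$ for some $n\geq1$. This isometry sends $C$ to $(1-2n)C$, so $n=1$.
\end{proof}

\subsection{Classification of geometric models}

The relation between models and reflections, and the use of the limit of the diagonal, go back to Burns and Rapoport \cite{BR} in the complex setting. For models adapted to a fixed polarization of a K3 or Enriques surface, see \cite[Section 7]{CLL} and \cite[Section 3]{Zhao}.

\begin{thm}\label{thm:models}\leavevmode
\begin{enumerate}
\item The set $\cM=W\circ\phi_\cX$ is independent of the geometric model $\cX$.
\item The map $\cX\mapsto\phi_\cX$ is a bijection from the set of geometric models onto
$$\cM^+=\{\psi\in\cM:\psi(\Delta_X)\subset\Phi^+\}.$$
\item The group $W_X$ acts on $\cM$ by precomposition, and each orbit contains exactly one element of $\cM^+$.
\end{enumerate}
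\end{thm}

\begin{proof}
We use the following observation twice. Let $D$ be an effective divisor on $X^\circ_{\ok}$ with $\omega_{X^\circ}\cdot D=0$, and let $C$ be a component with $D\cdot C<0$. Then $C^2<0$, and $\omega_{X^\circ}\cdot C=0$ by nefness. So $C\in\Delta$.

(1) Let $\cX'\neq\cX$ and $\theta=\phi_{\cX'}\phi_\cX^{-1}$. By Lemma \ref{lem:graph}, $D=\theta h-h$ is effective and non-zero. Since $\theta$ is an isometry fixing the canonical class, we have $\omega_{X^\circ}\cdot D=0$ and $\theta h\cdot D=-h\cdot D<0$. Choose a component $C$ of $D$ with $\theta h\cdot C<0$. Then $D\cdot C<0$, so $C\in\Delta$. The class $\theta^{-1}C$ has negative degree, so $\phi_{\cX'}^{-1}(C)$ is not effective. Hence we can flop $C$ in $\cX'$. This replaces $\theta$ by $s_C\theta$, and
$$s_C\theta h\cdot h=\theta h\cdot h+(\theta h\cdot C)(C\cdot h)<\theta h\cdot h.$$
The integer $\theta h\cdot h$ is always at least $h^2$. So finitely many flops lead from $\cX'$ to $\cX$, and $\theta\in W$.

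(2) The map is injective by Lemma \ref{lem:graph}. Let $E\in\Delta_X$, and choose $\cX$ so that the positive integer $\phi_\cX(E)\cdot h$ is minimal. The specialization of $E$ has square $-2$, so it has a component $C$ with $\phi_\cX(E)\cdot C<0$, and $C\in\Delta$. A flop in $C$ would lower $\phi_\cX(E)\cdot h$. So $C=\phi_\cX(E')$ for some $E'\in\Delta_X$. Then $E\cdot E'<0$, whence $E=E'$. By (1), $\psi(E)\in\Phi$ for all $\psi\in\cM$. If $\psi$ comes from a model, this root is effective and hence positive. So the image lies in $\cM^+$.

Conversely, let $\psi\in\cM^+$, and write $\psi=w\phi_\cX$ with $\cX$ chosen so that $l(w)$ is minimal. If $w\neq1$, choose $C\in\Delta$ with $l(ws_C)<l(w)$. Then $\psi(\phi_\cX^{-1}C)=wC$ is a negative root, so $C\notin\phi_\cX(\Delta_X)$. Flopping $C$ gives $\psi=ws_C\phi_{\cX^+}$, a contradiction.

(3) For $E\in\Delta_X$ we have $\psi s_E=s_{\psi(E)}\psi\in\cM$, so $W_X$ acts. Let $\cL$ be ample on $X$. Then $\psi(\cL)\in N\cap\cP$ for all $\psi\in\cM$. In a given orbit choose $\psi$ with $\psi(\cL)\cdot h$ minimal. Comparing with $\psi s_E$ gives $(\cL\cdot E)(\psi(E)\cdot h)\geq0$, so $\psi\in\cM^+$. By Lemma \ref{lem:weyl}(1) for $\Delta_X$, any $w\neq1$ in $W_X$ sends some $E\in\Delta_X$ to the negative of a sum of elements of $\Delta_X$. Then $\psi w(E)\cdot h<0$, so $\psi w\notin\cM^+$.
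\end{proof}

Part (1) shows that $\Lambda(X)$ is well defined. Together with Lemma \ref{lem:weyl}(3) and (4), it shows the same for $f^\circ$.

\subsection{Extendability of group actions}

\begin{thm}\label{thm:first}
An action of a group $G$ on $X$ is extendable if and only if some $\psi\in\cM$ is $\oG$-equivariant.
\end{thm}

\begin{proof}
If the action extends to $\cX$, then $\phi_\cX$ is equivariant by \eqref{eq:functorial}.

For the converse, let $\oG$ act on $\cM$ by $\psi\mapsto g_k^*\psi(g^*)^{-1}$. By \eqref{eq:functorial}, this extends its action on geometric models. It permutes the $W_X$-orbits, because $g^*$ permutes $\Delta_X$. If $\psi$ is fixed, then so is the unique element of $\cM^+$ in its orbit. Thus $\oG$ fixes a geometric model, which we may define over a finite unramified Galois extension $L/K$. Since $G_K$ fixes it, the Galois action on $X_L$ extends to it. \'Etale descent is effective for algebraic spaces, so it comes from a smooth model $\cX$ over $\cO_K$. For $g\in G$, the models $g\cX$ and $\cX$ agree after an unramified extension, and therefore agree. So $G$ acts on $\cX$.
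\end{proof}

\section{\texorpdfstring{Extendability, growth and $\ell$-adic cohomology}{Extendability, growth and l-adic cohomology}}\label{sec:cohomology}

Until Section \ref{sec:proofs} we work with an arbitrary root basis $\Delta\subset N$. Let $\Gamma$ be a group, and let $\rho,\rho^\circ:\Gamma\to O^+(N)$ be homomorphisms such that, for all $g\in\Gamma$,
\begin{equation}\label{eq:pair}
\rho^\circ(g)\Delta=\Delta\qquad\text{and}\qquad w_g:=\rho(g)\rho^\circ(g)^{-1}\in W.
\end{equation}
These conditions persist when $\rho$ is conjugated by an element of $W$.

\begin{defn}
We call $\rho$ \emph{straight} if it is $W$-conjugate to $\rho^\circ$. A \emph{support} for $\rho$ is a $\rho^\circ$-stable subset $J\subset\Delta$, with negative definite span, such that $w_g\in W_J$ for all $g$. We call $\rho$ \emph{almost straight} if some $W$-conjugate of $\rho$ has a support.
\end{defn}

If $J$ is a support, then $J$ and $W_J$ are finite.

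\subsection{Reduction to a finite Weyl group}

The first lemma sharpens \cite[Theorem 4.1]{CLL}, where an isomorphism of representations is assumed.

\begin{lem}\label{lem:finite}
Let $J$ be a support for $\rho$. Suppose that the spaces of invariants $V^\rho$ and $V^{\rho^\circ}$ have the same dimension, or that $\rho$ and $\rho^\circ$ have the same character. Then $\rho$ is $W_J$-conjugate to $\rho^\circ$.
\end{lem}

\begin{proof}
We may assume that no $W_J$-conjugate of $\rho$ has a support strictly contained in $J$, and we must show that $J=\emptyset$. Let $V_J$ be the span of $J$. Both actions preserve $V=V_J\oplus V_J^\perp$, and they agree on $V_J^\perp$.

We claim that $V_J^\rho=0$. Suppose that $x\in V_J^\rho$ is non-zero. After conjugating by $W_J$, we may assume that $x$ is dominant for the root basis $J$. Then so is $\rho^\circ(g)x=w_g^{-1}x$. By Lemma \ref{lem:weyl}(3), $\rho^\circ(g)x=x$ and $w_g\in W_{J\cap x^\perp}$. So $J\cap x^\perp$ is a strictly smaller support, a contradiction.

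Either hypothesis now gives $V_J^{\rho^\circ}=0$. For the second one, note that both actions on $V_J$ have finite image, so their characters determine the dimensions of the invariants. But $\sum_{\delta\in J}\delta$ is $\rho^\circ$-invariant, and it has positive product with $h$ unless $J$ is empty.
\end{proof}

\begin{lem}\label{lem:orbit}
Suppose that, for some $x\in\cP$, every vector of $\Omega=\rho(\Gamma)x$ is dominant. Then $\Delta\cap\Omega^\perp$ is a support for $\rho$. In particular, $\rho$ is almost straight if $\rho(\Gamma)$ is finite.
\end{lem}

\begin{proof}
For $y\in\Omega$, both $\rho^\circ(g)y$ and $\rho(g)y=w_g\rho^\circ(g)y$ are dominant, so they are equal. Thus $\Omega$ is $\rho^\circ$-stable, and every $w_g$ fixes it pointwise. Let $z\in\cP$ be the sum of a finite subset of $\Omega$ with the same span as $\Omega$. Then $z$ is dominant, and $\Delta\cap z^\perp=\Delta\cap\Omega^\perp$. The space $z^\perp$ is negative definite, and $w_g\in W_{\Delta\cap z^\perp}$ by Lemma \ref{lem:weyl}(3).

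A finite group fixes a vector of $\cP$, which we can make dominant by conjugation. This gives the last assertion.
\end{proof}

\subsection{Hyperbolic groups}

For a single isometry, the role of root hyperplanes that cross its axis appears in McMullen's positivity criterion \cite[Section 2]{McM16}. The idea of comparing translation lengths by folding into a chamber is also used in \cite{McM02}.

\begin{prop}\label{prop:hyperbolic}
Suppose that $\rho(\Gamma)$ is hyperbolic and that $\lambda(\rho(g))=\lambda(\rho^\circ(g))$ for all $g\in\Gamma$. Then $\rho$ is almost straight.
\end{prop}

\begin{proof}
Say that a root \emph{separates} two vectors if its products with them are non-zero and of opposite signs. Let $\mathcal{E}$ be the set of all eigenvectors $e_+(\gamma)$, for $\gamma\in\rho(\Gamma)$ with $\lambda(\gamma)>1$. It is $\rho$-stable, and it contains $e_-(\gamma)=e_+(\gamma^{-1})$.

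\emph{Step 1: no root separates $e_+(\gamma)$ from $e_-(\gamma)$.} Let $\gamma=\rho(g)$ and $\lambda=\lambda(\gamma)>1$. Suppose that $\alpha\cdot e_+<0<\alpha\cdot e_-$ for a root $\alpha$. Take $x=e_++ce_-$ with $c$ so large that $\alpha\cdot x>0$, and then take $n$ so large that $\alpha\cdot\gamma^nx<0$. We have $x\in\cP$, so after conjugating $\rho$ we may assume that $x$ is dominant. Then $\rho^\circ(g^n)x$ is dominant and lies in the $W$-orbit of $s_\alpha\gamma^nx$. By Lemma \ref{lem:weyl}(2),
\begin{align*}
\rho^\circ(g^n)x\cdot x&\leq s_\alpha\gamma^nx\cdot x=\gamma^nx\cdot x+(\alpha\cdot\gamma^nx)(\alpha\cdot x)\\
&<\gamma^nx\cdot x=\tfrac12(\lambda^n+\lambda^{-n})\,x^2.
\end{align*}
This contradicts \eqref{eq:axis}, since $\rho^\circ(g^n)$ has spectral radius $\lambda^n$.

\emph{Step 2: no root separates two vectors of $\mathcal{E}$.} Let $\gamma,\gamma'\in\rho(\Gamma)$ have spectral radii $\lambda,\lambda'>1$ and eigenvectors $e_\pm,e'_\pm$, scaled so that $e_+\cdot e_-=e'_+\cdot e'_-=1$. Suppose that $\alpha\cdot e_+<0<\alpha\cdot e'_+$. By Step 1, $\alpha\cdot e_-\leq0\leq\alpha\cdot e'_-$. If $\alpha\cdot e_-=0$, the lattice vectors $\gamma^n\alpha$ with $n\geq0$ are bounded. Then a power of $\gamma$ fixes $\alpha$, which forces $\alpha\cdot e_+=0$. So $\alpha\cdot e_-<0$.

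It follows that $e_-$ is not proportional to $e'_-$, and $e_+$ is not proportional to $e'_+$. Thus $c=e_-\cdot e'_-$ and $e_+\cdot e'_+$ are positive. Put $\beta_n=\gamma^n\gamma'^{-n}$. As $n\to\infty$,
$$(\lambda\lambda')^{-n}\beta_nx\to c\,(x\cdot e'_+)\,e_+,\qquad
(\lambda\lambda')^{-n}\beta_n^{-1}x\to c\,(x\cdot e_+)\,e'_+.$$
Both limit operators have rank one and the simple eigenvalue $c\,(e_+\cdot e'_+)>0$. So $\lambda(\beta_n)>1$ for large $n$, and the rays of $e_+(\beta_n)$ and $e_-(\beta_n)$ tend to those of $e_+$ and $e'_+$. For large $n$ the root $\alpha$ separates them, contrary to Step 1.

\emph{Step 3.} Let $x$ be the sum of a finite subset of $\mathcal{E}$ with the same span as $\mathcal{E}$. This span has dimension at least two, so $x\in\cP$. Conjugate $\rho$ so that $x$ is dominant. If some $\delta\in\Delta$ were negative on a vector of $\mathcal{E}$, it would be non-positive on $\mathcal{E}$ by Step 2, and we would get $\delta\cdot x<0$. So $\mathcal{E}$ consists of dominant vectors, and therefore so does $\rho(\Gamma)x$. Now apply Lemma \ref{lem:orbit}.
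\end{proof}

\subsection{Parabolic groups}

Suppose that $\rho(\Gamma)$ fixes an isotropic vector $0\neq f\in N\cap\overline{\cP}$, and let $f^\circ$ be the dominant vector in $Wf$. Then $\rho^\circ(g)f^\circ$ is dominant and lies in $Wf$, so it equals $f^\circ$. Put $q(g)=q_f(\rho(g))$ and $q^\circ(g)=q_{f^\circ}(\rho^\circ(g))$.

\begin{prop}\label{prop:parabolic}\leavevmode
\begin{enumerate}
\item We have $q^\circ(g)\leq q(g)$. Equality holds if $\rho(g)$ and $\rho^\circ(g)$ are conjugate in $\GL(N)$.
\item If $q^\circ(g)=q(g)$ for all $g\in\Gamma$, then $\rho$ is almost straight.
\end{enumerate}
\end{prop}

\begin{proof}
Conjugate $\rho$ so that $f=f^\circ$. The set $I=\Delta\cap f^\perp$ is $\rho^\circ$-stable, and $w_g\in W_I$ by Lemma \ref{lem:weyl}(3). There is a normal subgroup $\Gamma_0\subset\Gamma$ of finite index on which both actions are by Eichler transformations. Let $g\in\Gamma_0$, and write $\rho(g)=U_{f,v}$ and $\rho^\circ(g)=U_{f,v^\circ}$.

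For $\delta\in I$ and all $n\in\ZZ$ we have
$$0<\rho^\circ(g^n)h\cdot\delta=h\cdot\delta+n(h\cdot f)(v^\circ\cdot\delta),$$
so $v^\circ\in I^\perp$. On the other hand, $\rho(g)h-\rho^\circ(g)h$ lies in the span of $I$, and it equals $(h\cdot f)(v-v^\circ)$ modulo $\RR f$. Hence $v^\circ$ is orthogonal to $v-v^\circ$, and
$$q(g)-q^\circ(g)=-(v-v^\circ)^2\geq0,$$
with equality only if $v\equiv v^\circ$ modulo $\RR f$.

(1) Since $q(g^n)=n^2q(g)$, and likewise for $q^\circ$, we may assume that $g\in\Gamma_0$. The inequality was just proved. By \eqref{eq:eichler}, $(\rho(g)-1)^2$ and $(\rho^\circ(g)-1)^2$ are $q(g)$ and $q^\circ(g)$ times the non-zero endomorphism $x\mapsto(x\cdot f)f$. The greatest common divisor of the entries of an integral matrix is invariant under conjugation in $\GL(N)$. This gives the second assertion.

(2) The hypothesis gives $v\in I^\perp$ for all $g\in\Gamma_0$. So $\rho(g)x-x\in I^\perp$ for all $g\in\Gamma_0$ and $x\in V$. Let $y=\sum_i\rho(g_i)h\in\cP$, where the $g_i$ represent $\Gamma/\Gamma_0$. Then $\rho(g)y-y\in I^\perp$ for all $g\in\Gamma$. The group $W_I$ fixes $I^\perp$ pointwise. So, after conjugating $\rho$ and moving $y$ by an element of $W_I$, we may also assume that $y$ is dominant for the root basis $I$. Then every vector of $\rho(\Gamma)y$ is dominant for $I$. Lemma \ref{lem:orbit}, with $I$ in place of $\Delta$, gives a support.
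\end{proof}

\subsection{Proof of Theorem \ref{thm:refined}}\label{sec:proofs}

We return to the notation of Section \ref{sec:models}. Fix a smooth model $\cX$ over $\cO_K$, and identify $H(X)$ with $H=H(X^\circ)$ by $\phi_\cX$. For $g\in\oG$ put $\rho(g)=g^*$ and $\rho^\circ(g)=g_k^*$. By \eqref{eq:functorial} and Theorem \ref{thm:models}(1), $\rho(g)\in W\rho^\circ(g)$. This has the following consequences.
\begin{itemize}
\item Both actions preserve $N$ and $T$. On $N$ they satisfy \eqref{eq:pair}, and on $T$ they agree. They also agree on the subgroup $G_K$, which fixes $\cX$.
\item By Theorem \ref{thm:first}, the action of $G$ is extendable if and only if $\rho$ is straight.
\end{itemize}
The sublattices $\Num(X)$ and $\Num(X^\circ)$ of $N$ meet $\cP$, and are stable under $\rho$ and $\rho^\circ$ respectively. So the types, spectral radii and heights of the introduction are those of $\rho$ and $\rho^\circ$. By Lemma \ref{lem:orbit} and Propositions \ref{prop:hyperbolic} and \ref{prop:parabolic}(2),
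\begin{equation}\label{eq:growth}
\text{if specialization preserves growth, then $\rho$ is almost straight.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
Clearly (1) implies (2) and (3). Each of (2) and (3) implies that $\rho(g)$ and $\rho^\circ(g)$ are conjugate in $\GL(N)$ for every $g\in\oG$. They then have the same trace and the same spectral radius. In the parabolic case they also have the same height, by Proposition \ref{prop:parabolic}(1). So specialization preserves growth, and $\rho$ is straight by \eqref{eq:growth} and Lemma \ref{lem:finite}. Thus (1), (2) and (3) are equivalent, and they imply (4).

Assume (4). The two actions agree on $T$, and taking invariants commutes with extension of scalars. Hence $\dim V^\rho=\dim V^{\rho^\circ}$. Again $\rho$ is straight by \eqref{eq:growth} and Lemma \ref{lem:finite}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

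Suppose that the action is extendable, and take for $\cX$ a model to which it extends. Then $\phi_\cX$ is a $\oG$-equivariant isometry. In the parabolic case, Lemma \ref{lem:cusp} shows that the ray of $\phi_\cX(f)$ is a limit of rays of ample classes $g_k^*h$. So $\phi_\cX(f)$ is dominant and equals $f^\circ$.

Conversely, let $\chi:H(X)^{G_K}\to H(X^\circ)^{G_K}$ be a $G$-isomorphism. Taking $G$-invariants gives $\dim H(X)^{\oG}=\dim H(X^\circ)^{\oG}$. By Theorem \ref{thm:refined}, it remains to show that specialization preserves growth. In the elliptic case there is nothing to prove.

Suppose that the action is hyperbolic. We have $H^{G_K}=(N^{G_K}\otimes\QQ_\ell)\oplus T^{G_K}$, and the two actions agree on the second summand. So $\rho(g)$ and $\rho^\circ(g)$ have the same characteristic polynomial on $N^{G_K}$. This lattice contains $h$, so $\lambda(g)=\lambda(g_k)$.

Suppose that the action is parabolic, and that $\chi$ is an isometry with $\chi(f)=f^\circ$. Let $g\in\oG$. After passing to a power, we may assume that $\rho(g)$ and $\rho^\circ(g)$ are Eichler transformations on $N$. If $q(g)=0$, then $q^\circ(g)=0$ by Proposition \ref{prop:parabolic}(1). Otherwise let $\cL$ be ample on $X$, and put
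$$y=\frac{\cL}{q(g)(\cL\cdot f)}\in H(X)^{G_K}.$$
By \eqref{eq:eichler}, $(\rho(g)-1)^2y=f$, and $y\cdot f=1/q(g)$. Applying $\chi$ gives
$$(\rho^\circ(g)-1)^2\chi(y)=f^\circ,\qquad\chi(y)\cdot f^\circ=1/q(g).$$
Project the first equation to $N\otimes\QQ_\ell$ and use \eqref{eq:eichler} again. We obtain $q^\circ(g)\,(\chi(y)\cdot f^\circ)=1$, so $q^\circ(g)=q(g)$.\qed

\section{Applications}\label{sec:applications}

We keep the notation of Section \ref{sec:proofs}.

\subsection{Proofs of the corollaries}

In Corollaries \ref{cor:linear} and \ref{cor:integral} the conditions are necessary because the comparison isomorphism of a $G$-stable model is equivariant. We prove that they are sufficient.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Here $\oG=G\times G_K$, and both actions on $N$ factor through $G$. The actions agree on $T$, so they have the same character on $N$. Considering powers, we get $\lambda(g)=\lambda(g_k)$ for all $g$. Hence $\rho$ is straight by \eqref{eq:growth} and Lemma \ref{lem:finite}.
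\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integral}]
(1) The lattice $\Num(X_{\oK})$ is unimodular of rank $10=\dim H(X)$, and it lies in the integral lattice $\Lambda(X)$. So the two are equal, and the statement is Theorem \ref{thm:refined}.

(2) By Theorems \ref{thm:main} and \ref{thm:refined}, we only need to compare heights for a parabolic action. The group $W$ preserves the image $M_\ell$ of $H^2_{\et}(X^\circ_{\ok},\ZZ_\ell(1))$ in $H$. So we may conjugate $\rho$ and assume that $f=f^\circ$.

Let $g\in G$. Then $g_k$ has finite order on $T$. Indeed, by the Lefschetz principle we may check this over $\mathbb{C}$, where $g_k$ preserves the transcendental lattice and its definite Hodge form. Replace $g$ by a suitable power. Then, on all of $H$, the operators $(\rho(g)-1)^2$ and $(\rho^\circ(g)-1)^2$ are $q(g)$ and $q^\circ(g)$ times $x\mapsto(x\cdot f)f$. They are conjugate in $\GL(M_\ell)$. So the non-negative rational numbers $q(g)$ and $q^\circ(g)$ have the same $\ell$-adic valuation for every $\ell$, and are equal.
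\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:virtual}]
Preservation of growth can be tested on a subgroup of finite index, so it is necessary by Theorem \ref{thm:refined}. If it holds, then by \eqref{eq:growth} we may conjugate $\rho$ so that it has a support $J$. The restrictions of $\rho$ and $\rho^\circ$ to $G_K$ have the same character. By Lemma \ref{lem:finite}, a further conjugation by $W_J$ makes them equal. The elements $g$ with $w_g=1$ now form a subgroup of $\oG$ containing $G_K$. Its cosets are the fibres of $g\mapsto w_g$, so its index is at most $|W_J|$. Its image in $G$ is extendable by Theorem \ref{thm:first}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:good}]
Let $G=\mathrm{Gal}(L/K)$ act on $X_L$. This action is elliptic, and $\oG=G_K$. By \'etale descent, it is extendable if and only if $X$ has good reduction. Apply Theorem \ref{thm:refined}.
\end{proof}

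\subsection{Counterexamples}

Assume $p\neq2,3$, and put $c=t^6+1$. Let $\cZ\to\mathbb{P}^1_{\cO_K}$ be the Weierstrass fibration
$$y^2=x^3-3(c+\pi)x+c^2,$$
with coefficients regarded as forms of degrees $8$ and $12$. The fibre at $t=\infty$ is smooth. Up to a unit, the discriminant is $c^4-4(c+\pi)^3$. Let $O$ be the zero section and $P$ the section $(0,c)$. They are disjoint.

As a polynomial in $c$, the discriminant does not vanish at $c=1$. A multiple root would satisfy $c=-4\pi$ and $c^3=3(c+\pi)^2$, which is impossible. So the discriminant has $24$ simple zeros in $t$, and $X=\cZ_K$ is an elliptic K3 surface with irreducible geometric fibres.

Over $\ok$ the discriminant is $c^3(c-4)$. There are six fibres of type $\mathrm{I}_1$ and six of type $\mathrm{III}$. The singularities of $\cZ_{\ok}$ are the six nodes $x=y=c=0$, and $P$ passes through all of them.

Let $\cX$ be the blow-up of $\cZ$ along $P$. Away from the nodes, $P$ is a Cartier divisor and nothing changes. Near a node, $c$ is a coordinate on the base and $P$ has ideal $(x,y-c)$. The charts $y-c=sx$ and $x=s'y'$, where $y'=y-c$, have equations
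$$(2s+3)c+s^2x-x^2+3\pi=0,\qquad y'+2c=s'(s'^2y'^2-3c-3\pi).$$
Both are smooth over $\cO_K$ along the exceptional curve. So $\cX$ is a smooth model of $X$, and $X^\circ$ is the minimal resolution of $\cZ_k$. The fibre class $f$ of $X$ specializes to the fibre class of $X^\circ$, which is nef and therefore equals $f^\circ$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Shioda's formula \cite[Theorem 8.6]{Shi}, a section $Q$ of an elliptic K3 surface has Mordell--Weil height
$$\hat h(Q)=4+2\,Q\cdot O-\sum_F\mathrm{contr}_F(Q).$$
The sum runs over the reducible fibres. Its terms are bounded, and a fibre of type $\mathrm{III}$ contributes $\frac12$ if $Q$ meets the non-identity component. Therefore $\hat h(P)=4$ on $X$, while $\hat h(P_k)=4-6\cdot\frac12=1$ on $X^\circ$.

Let $u$ be translation by $P$. It fixes $f$, and it specializes to translation by $P_k$. The formula gives $(nQ)\cdot O=\frac12\hat h(Q)n^2+O(1)$, where $nQ$ is the multiple in the Mordell--Weil group. Taking $x=O$ in \eqref{eq:height}, we get
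$$q(u)=4,\qquad q(u_k)=1.$$
These numbers do not change when $K$ is extended. By Theorem \ref{thm:refined}, no non-zero power of $u$ is extendable over a finite extension of $K$.

Choose $g=u^m$, with $m>0$, such that $\rho(g)=U_{f,v}$ and $\rho^\circ(g)=U_{f,v^\circ}$ on $N$. Then $v^2=4(v^\circ)^2\neq0$. We may take $v=(\rho(g)h-h)/(h\cdot f)$, and similarly for $v^\circ$. Then $f$, $v$ and $v^\circ$ lie in the non-degenerate space $N_0=N^{G_K}\otimes\QQ$. By Witt's theorem there is an isometry $\chi$ of $N_0$ with $\chi(2f)=f$ and $\chi(v/2)=v^\circ$. Since $U_{f,v}=U_{2f,v/2}$, it conjugates $\rho(g)$ to $\rho^\circ(g)$ on $N_0$. On the orthogonal complement of $N_0$ in $H$ we have $\rho(g)=\rho^\circ(g)$, and we extend $\chi$ by the identity there. The resulting isometry is equivariant for $g$ and for $G_K$.
\end{proof}

\begin{exmp}\label{ex:involution}
Keep the same surface, and suppose that $-1$ is not a square in $k$; for instance, let $K=\QQ_7$. Consider the involutions $a:t\mapsto-t$ and $\iota:y\mapsto-y$, and put $g=a\iota$. Both $g$ and $g_k$ preserve $dx\wedge dt/y$. So they are symplectic involutions, and both have trace $6$ on $H^2$ \cite[Lemma 2.13]{Mat}. Thus $H(X)\cong H(X^\circ)$ as representations of $\langle g\rangle$. We claim that $g$ is nevertheless not extendable over $K$.

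Choose $i\in\ok$ with $i^2=-1$, and $\tau\in G_K$ with $\tau(i)=-i$. Let $E\subset X^\circ_{\ok}$ be the exceptional curve above $t=i$, and put $\alpha=\phi_\cX^{-1}(E)$. The involution $a$ extends to $\cX$, so $(a,\tau)$ fixes $\alpha$. The quotient $X/\iota$ is a Hirzebruch surface, so the $\iota$-invariants of $H(X)$ are spanned by $f$ and $O$. Since $\alpha$ is orthogonal to both, $\iota^*\alpha=-\alpha$. Hence $(g,\tau)$ sends $\alpha$ to $-\alpha$. But $\psi(\alpha)$ is a root for every $\psi\in\cM$, and automorphisms of $X^\circ_{\ok}$ preserve $\Phi^+$. So no $\psi\in\cM$ is equivariant, and the claim follows from Theorem \ref{thm:first}.

The discrepancy with \cite[Theorem 1.7]{Zhao} arises as follows. The proof there lets the Weyl group act trivially on the orthogonal complement of the exceptional classes defined over $k$. However, the flop in two disjoint conjugate curves $E$ and $E'$ acts by $-1$ on $E-E'$. This is not visible on Galois invariants.
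\end{exmp}

\end{document}
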